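\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sep}{\ \big\|\ }
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\title[Congruence rigid groups]{A short proof of the classification of congruence rigid groups}
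\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E72, 20G30, 22E40}
\keywords{congruence rigidity, Galois cohomology, arithmetic groups}

\begin{document}

\begin{abstract}
Outside type $D_4$, Baumann and Kammeyer classified the simple algebraic groups over number fields that can be recovered from their base change to the finite adeles. We give a short proof that treats all types together and needs no hypothesis on the field. Field automorphisms and diagram symmetries are combined into one finite group, and rigidity becomes transitivity of this group on a set cut out by a reciprocity law. The proof also shows that two families, of types ${}^2A_{4m-1}$ and ${}^2D_5$, have to be removed from the original list.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field with ring of finite adeles $\A^f_k$. By a \emph{$k$-group} we mean an absolutely almost simple, simply connected algebraic group over $k$. A $k$-group and a $k'$-group are \emph{globally isomorphic} if they are isomorphic over some field isomorphism $k \to k'$. They are \emph{locally isomorphic} if they are isomorphic over some isomorphism $\A^f_k \to \A^f_{k'}$ of $\A^f_\Q$-algebras. This article concerns the following notion of Baumann and Kammeyer~\cite{BK}.

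\begin{definition}
A $k$-group $\G$ is \emph{congruence rigid} if its local isomorphism class, formed among groups over all number fields, is a single global isomorphism class.
\end{definition}

As in~\cite{BK}, type $D_4$ is excluded throughout. We take $n \ge 3$ in type $B_n$, $n \ge 2$ in type $C_n$, and $n \ge 5$ in type $D_n$.

\subsection{Motivation}
Congruence rigidity is the algebraic part of a question on finite quotients of arithmetic groups. Suppose that $\G$ is congruence rigid, has higher rank, and has the congruence subgroup property. If its arithmetic subgroups are Grothendieck rigid, then their profinite completions determine them up to commensurability among all finitely generated residually finite groups~\cite[Theorem~4]{BK}.

\subsection{Approach and methods}
The proof in~\cite{BK} compares four localization maps between quotient and double quotient sets. It computes the action of adelic automorphisms on local cohomology and the orders of real cohomology sets, and it then deals with real places type by type. We replace these steps by three observations.

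\begin{enumerate}[label=(\roman*)]
\item Field automorphisms and diagram symmetries are both automorphisms of the \'etale algebra that splits the Dynkin diagram. So there is only one finite group to consider, and only one orbit.
\item A real place enters the reciprocity law only through the question whether one or two small representations are real or quaternionic. No real cohomology set needs to be counted.
\item The group $\Aut(k)$ acts freely on the real places. Once a real place has to be kept fixed, only the diagram symmetry can undo a change at the finite places. This leads to one argument for all types.
\end{enumerate}

\subsection{Criteria}
Let $\G_0$ be the pinned split group of the same type as $\G$. Its group $S$ of diagram symmetries is $\{1\}$ or $\{1,\sigma\}$. An \emph{$S$-algebra} over a field $F$ of characteristic zero is $F$ itself in the first case. In the second case it is a quadratic \'etale $F$-algebra, with $\sigma$ acting as the nontrivial involution. Morphisms of $S$-algebras are ring homomorphisms that commute with $S$; they need not be $F$-linear. Twisting $\G_0$ by an $S$-algebra $L$ gives a quasi-split group $\G_L$. We put
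\[ \cH(L) = H^1(F, \Ad \G_L) \]
and write $\G_y$ for the twist of $\G_L$ by $y \in \cH(L)$.

We have $\G = \G_x$ for an $S$-algebra $L$ over $k$ and some $x \in \cH(L)$. The type of $\G$ is \emph{outer} if $L/k$ is a quadratic field extension and \emph{inner} otherwise. Put $L_v = L \otimes_k k_v$. A class $y \in \cH(L)$ has localizations $y_v \in \cH(L_v)$ and a \emph{finite part} $y_f = (y_v)_{v \nmid \infty}$. We set $\omega = x_f$.

A \emph{local isomorphism} from $L$ to an $S$-algebra $L'$ over $k'$ consists of a bijection $v \mapsto v'$ between the finite places of $k$ and $k'$ and of $\Q_p$-linear isomorphisms of $S$-algebras $L_v \to L'_{v'}$, where $v$ and $v'$ lie over $p$. Let $\Gamma$ be the finite group of automorphisms of the $S$-algebra $L$, and let $\Gamma^f$ be its group of local automorphisms. Then $S \le \Gamma \le \Gamma^f$, and $S^f = \prod_{v \nmid \infty} S$ is a normal subgroup of $\Gamma^f$.

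Let $X$ be the character group of the center of $\G_0$. Put $Y = X$ in inner type, $Y = X^S$ in outer type, and $M = \Hom(Y, \Q/\Z)$. Brauer invariants give maps $c_v \colon \cH(L_v) \to M$, defined in Section~\ref{sec:forms}. For $\G = \SL_1(D)$, the $c_v(x_v)$ are the local invariants of $D$. Let $T$ be the finite set of finite places at which $S$ moves $\omega_v$; in the language of~\cite{BK}, $\G$ has an \emph{inner twin} at these places. We write
\[ c(\eta) = \sum_{v \nmid \infty} c_v(\eta_v) \ \text{ for } \eta \in \Gamma^f\omega, \qquad c_U = \sum_{v \in U} c_v(\omega_v) \ \text{ for } U \subseteq T. \]

\begin{definition} \label{def:criteria}
\begin{enumerate}[label=(\alph*)]
\item $L$ is \emph{locally determined} if every $S$-algebra over a number field that is locally isomorphic to $L$ is isomorphic to $L$.
\item $\G$ is \emph{weakly uniform} if $\Gamma\omega = \{\eta \in \Gamma^f\omega : c(\eta) = c(\omega)\}$.
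\item $\G$ is \emph{strongly uniform} if $\Gamma^f\omega = S^f\omega$, if $4c_U \neq 0$ for every nonempty proper subset $U$ of $T$, and if, in type ${}^2D_{2n}$, the set $T$ is empty.
\item A real form is \emph{admissible} if Table~\ref{tab:admissible} lists it for the type of $\G$ over $k$.
\end{enumerate}
\end{definition}

\begin{table}[htb]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
Type of $\G$ over $k$ & Admissible real forms \\ \hline
${}^1A_{2n}$, ${}^2A_{2n}$ & $\SL_{2n+1}(\R)$ \\
${}^1A_{2n-1}$ ($n \ge 1$), ${}^2A_{2n-1}$ ($n \ge 3$ odd) & $\SL_{2n}(\R)$, $\SL_n(\HH)$ \\
${}^2A_3$ & $\SU(3,1)$ \\
$C_n$ & $\Sp_{2n}(\R)$ \\
${}^1D_5$ & $\Spin(7,3)$ \\
${}^1D_n$ ($n$ even), ${}^2D_n$ & $\Spin^*(2n)$ \\
all other types & none
\end{tabular}
\medskip
\caption{Admissible real forms.} \label{tab:admissible}
\end{table}

\subsection{Results}
With these terms the whole classification is one statement.

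\begin{theorem} \label{thm:main}
A $k$-group $\G$ not of type $D_4$ is congruence rigid if and only if $L$ is locally determined, $\G$ is admissible at every real place, and one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item \label{case:zero} The field $k$ is totally imaginary or $\G$ has type $A_{2n}$, and $\G$ is weakly uniform.
\item \label{case:one} The field $k$ has exactly one real place, $\G$ does not have type $A_{2n}$, and $\G$ is strongly uniform.
\item \label{case:two} The field $k$ has exactly two real places, $\G$ is $\SL_{2n}(\R)$ at one and $\SL_n(\HH)$ at the other, an element of $\Gamma$ interchanges them, and $\G$ is strongly uniform.
\end{enumerate}
\end{theorem}

The classification in~\cite{BK} consists of Theorems~52, 59, 63, 64 and~65 there, all of which assume that $k$ is locally determined. Theorem~\ref{thm:main} yields these five theorems with two corrections. The following groups are allowed there but are never congruence rigid:
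\begin{itemize}
\item groups of type ${}^2A_{4m-1}$ that become inner at a real place (Theorem~63(v),(vi));
\item groups of type ${}^2D_5$ that become $\Spin(7,3)$ at a real place (Theorem~64(iv)).
\end{itemize}
In these two cases the printed statements are false, as Example~\ref{ex:forms} shows with explicit quadratic forms. All other cases are proved as stated.

\subsection{Relation to previous work}
Split groups were treated by Kammeyer and Spitler~\cite{KS}. The general classification, the notions of weak uniformity and inner twin, and the groups in Table~\ref{tab:admissible} are due to Baumann and Kammeyer. We also borrow two of their devices: matching real places by arithmetical equivalence, and altering a group at two real places at once. We use none of their results. The condition $\Gamma^f\omega = S^f\omega$ is a version of the local uniformity of Bridson, McReynolds, Reid and Spitler~\cite{BMRS}. Transporting local invariants along adelic isomorphisms is the theme of~\cite{LMM}.

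The reciprocity law in Proposition~\ref{prop:reciprocity} is classical; see Harder~\cite{Harder}, Kottwitz~\cite[Proposition~2.6]{Kottwitz}, and Prasad--Rapinchuk~\cite{PrR}. Kammeyer recently applied it to Tits indices of locally isomorphic groups~\cite{Kammeyer}. We deduce it from the same standard theorems on which~\cite{BK} rests.

\subsection{Outline}
Section~\ref{sec:forms} sets up the local invariants. Section~\ref{sec:orbit} turns congruence rigidity into a transitivity statement, and Section~\ref{sec:real} sorts the real forms. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:special} recovers the statements of~\cite{BK} and gives the counterexamples.

\section{Forms and their local invariants} \label{sec:forms}

In this section, we recall how forms of $\G_0$ are described by the sets $\cH(L)$ and which families of local classes are global.

A morphism $\psi \colon L \to L'$ of $S$-algebras restricts to a map $F \to F'$ of the fixed fields and gives an isomorphism $L \otimes_F F' \cong L'$. It therefore identifies $\G_L \times_F F'$ with $\G_{L'}$ and induces a map $\psi \colon \cH(L) \to \cH(L')$, functorially in $\psi$.

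\begin{lemma} \label{lem:forms}
Every $F$-form of $\G_0$ is $\G_y$ for some $S$-algebra $L$ and some $y \in \cH(L)$. Two groups $\G_y$ and $\G_{y'}$ are isomorphic over a field isomorphism $\phi \colon F \to F'$ if and only if $\phi$ extends to an isomorphism $\psi \colon L \to L'$ with $\psi y = y'$. The stabilizer of $y$ in $S$ is the image of the group of $F$-automorphisms of $\G_y$.
\end{lemma}

\begin{proof}
After base change along $\phi$, we may assume that $\phi$ is the identity. We have $\Aut \G_0 = \Ad \G_0 \rtimes S$. The set $H^1(F,S)$ classifies $S$-algebras over $F$, and $S$ is the group of $F$-linear automorphisms of each of them. By~\cite[I.5.5, Proposition~39 and its corollaries]{Serre}, the fiber of $H^1(F,\Aut \G_0) \to H^1(F,S)$ over $L$ is the set of $S$-orbits in $\cH(L)$, and the stabilizers are as stated.
\end{proof}

\begin{lemma} \label{lem:adelic}
Let $L$ and $L'$ be $S$-algebras over number fields, let $y \in \cH(L)$, and let $y' \in \cH(L')$. Then $\G_y$ and $\G_{y'}$ are locally isomorphic if and only if some local isomorphism from $L$ to $L'$ takes $y_f$ to $y'_f$.
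\end{lemma}

\begin{proof}
An $\A^f_\Q$-isomorphism $\A^f_k \to \A^f_{k'}$ is the same as a family of $\Q_p$-isomorphisms $k_v \to k'_{v'}$ along a bijection of the finite places. By Lemma~\ref{lem:forms}, the stated condition says that the groups are isomorphic over each member of such a family. At almost all places, fixed integral models of both groups are semisimple group schemes. They are quasi-split by Lang's theorem and Hensel's lemma, so they are determined by the unramified algebras $L_v \cong L'_{v'}$. The isomorphisms can thus be chosen integral almost everywhere, and then they form an adelic isomorphism.
\end{proof}

Now let $L$ be an $S$-algebra over $k$. In inner type we identify $L$ with $k$ or $k \times k$, so that $\G_L = \G_0$. In both types, $Y$ is the group of $k$-rational characters of the center $Z$ of $\G_L$. Let $\delta$ denote the boundary map from $H^1(\,\cdot\,,\Ad \G_L)$ to $H^2(\,\cdot\,,Z)$, and let $\inv_v \colon \operatorname{Br}(k_v) \to \Q/\Z$ be the invariant map. We define
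\[ c_v \colon \cH(L_v) \longrightarrow M, \qquad c_v(y)(\chi) = \inv_v\big(\chi_*\delta(y)\big) \quad (\chi \in Y). \]
By naturality of $\delta$, the map $c_v$ is $S$-equivariant. The symmetry $\sigma$ acts on $M$ as $-1$, except in type ${}^1D_{2n}$, where it swaps the factors of $M \cong (\Z/2)^2$. In outer type, $M$ has order at most two.

Suppose that $L$ and $L'$ are both inner or both outer. Call an isomorphism $\psi \colon L_v \to L'_{v'}$ \emph{normalized} if the type is outer, if $S$ is trivial, or if $\psi = \phi \times \phi$ for some $\phi \colon k_v \to k'_{v'}$. Every $\psi$ becomes normalized after composition with an element of $S$. A normalized $\psi$ respects the characters in $Y$; in outer type this holds because they are $S$-invariant. Isomorphisms of local fields preserve the invariant map, so
\begin{equation} \label{eq:natural}
c_{v'}(\psi y) = c_v(y) \quad \text{for normalized } \psi.
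\end{equation}

We use the following three theorems.
\begin{itemize}
\item \emph{Kneser's theorems.} The map $\delta$ is bijective over $k_v$ for finite $v$, and it is surjective over $k$ \cite[Theorem~6.20 and its Corollary]{PlR}.
\item \emph{The Hasse principle.} For every $k$-group $\mathbf{H}$, the map $H^1(k,\mathbf{H}) \to \prod_{v \mid \infty} H^1(k_v,\mathbf{H})$ is bijective and $H^1(k,\Ad \mathbf{H}) \to \prod_v H^1(k_v,\Ad \mathbf{H})$ is injective \cite[Theorems~6.6 and~6.22]{PlR}.
\item \emph{Poitou--Tate duality.} The image of $H^2(k,Z)$ in $\prod_v H^2(k_v,Z)$ consists of the finitely supported $(\xi_v)$ with $\sum_v \inv_v(\chi_*\xi_v) = 0$ for all $\chi \in Y$ \cite[Theorem~17.13]{Harari}.
\end{itemize}

\begin{proposition} \label{prop:reciprocity}
Localization maps $\cH(L)$ bijectively onto the set of families $(y_v) \in \prod_v \cH(L_v)$ such that almost all $y_v$ are trivial and $\sum_v c_v(y_v) = 0$.
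\end{proposition}

\begin{proof}
The three theorems show that localization is injective and has values in this set. Given a family $(y_v)$ in the set, the $\delta(y_v)$ are the localizations of a class in $H^2(k,Z)$, which is $\delta(z)$ for some $z \in \cH(L)$. Twist by $z$. At a real place $w$, the equality $\delta(y_w) = \delta(z_w)$ means that $y_w$ comes from $H^1(k_w,\G_z)$. By the Hasse principle, these finitely many classes come from one class in $H^1(k,\G_z)$. Its image in $\cH(L)$ has the required real localizations. It has the same image under $\delta$ as $z$, so its finite localizations are the required ones as well.
\end{proof}

\section{Reduction to a single orbit} \label{sec:orbit}

In this section, we express the congruence rigidity of $\G = \G_x$ through the $\Gamma$-set
\[ \Omega = \{\, y \in \cH(L) : y_f \in \Gamma^f\omega \,\}. \]
Letting $w$ run over the real places, Proposition~\ref{prop:reciprocity} identifies it as
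\begin{equation} \label{eq:omega}
\Omega = \Big\{ (\eta,(y_w)) \in \Gamma^f\omega \times \prod_w \cH(L_w) \ : \ c(\eta) + \sum_w c_w(y_w) = 0 \Big\}.
\end{equation}

\begin{proposition} \label{prop:orbit}
The group $\G$ is congruence rigid if and only if $L$ is locally determined and $\Omega = \Gamma x$.
\end{proposition}

\begin{proof}
Assume that $L$ is locally determined. By Lemmas~\ref{lem:forms} and~\ref{lem:adelic}, the groups locally isomorphic to $\G$ are, up to global isomorphism, the $\G_y$ with $y \in \Omega$. Such a group is globally isomorphic to $\G$ exactly when $y \in \Gamma x$.

It remains to show that $L$ is locally determined if $\G$ is congruence rigid. Let $\Psi$ be a local isomorphism from $L$ to an $S$-algebra $L'$ over $k'$. A quadratic field extension has an inert prime, so $L$ and $L'$ are both inner or both outer, and we may take all components of $\Psi$ to be normalized. The fields $k$ and $k'$ have the same zeta function, hence the same signature~\cite[Theorem~1]{Perlis}. In outer type, the same holds for $L$ and $L'$, so equally many real places of $k$ and $k'$ split in $L$ and $L'$. Thus $\Psi$ extends to the infinite places by normalized isomorphisms. By~\eqref{eq:natural} and Proposition~\ref{prop:reciprocity}, it carries the family $(x_v)$ to the localization of a class $x' \in \cH(L')$. The group $\G_{x'}$ is locally isomorphic to $\G$, hence globally isomorphic to it, and Lemma~\ref{lem:forms} gives $L' \cong L$.
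\end{proof}

\section{Real forms} \label{sec:real}

In this section, we describe the fibers of $c_w$ at a real place $w$. The class $\chi_*\delta(y) \in \operatorname{Br}(\R)$ is the Tits algebra of $\G_y$ attached to $\chi$ \cite[\S\S27, 31]{KMRT}. So $c_w(y)(\chi)$ is $0$ or $1/2$ according as the self-conjugate irreducible representations of $\G_y$ with central character $\chi$ are real or quaternionic. In particular, $c_w$ takes values in the $2$-torsion subgroup $M[2]$.

In types $A_{2n}$, $E_6$, $E_8$, $F_4$ and $G_2$, we have $M[2] = 0$. For each other type, Table~\ref{tab:fibers} names representations whose central characters generate $Y$ and sorts Cartan's list of real forms by their behavior on these representations. The entries are the classical ones~\cite{Tits}. They come from the powers of $\HH$ in $\operatorname{Br}(\R)$, from discriminants of hermitian forms, from the periodicity of real Clifford algebras, and from the $56$-dimensional representation of $E_7$.

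\begin{table}[htb]
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
Type over $k$ & Repr. & Fibers of $c_w$, separated by $\|$ \\ \hline
${}^1A_{2n-1}$ & standard & $\SL_{2n}(\R) \sep \SL_n(\HH)$ \\
${}^2A_{2n-1}$, $w$ split, $n$ odd & $\Lambda^n$ & $\SL_{2n}(\R) \sep \SL_n(\HH)$ \\
${}^2A_{2n-1}$, $w$ split, $n$ even & $\Lambda^n$ & $\SL_{2n}(\R),\ \SL_n(\HH)$ (one fiber) \\
${}^2A_{2n-1}$, $w$ nonsplit & $\Lambda^n$ & $\SU(p,q)$: $p-q \equiv 0 \sep 2 \bmod 4$ \\
$B_n$ & spin & $\Spin(p,q)$: $p-q \equiv \pm1 \sep {\pm3} \bmod 8$ \\
$C_n$ & standard & $\Sp_{2n}(\R) \sep \Sp(p,q)$ \\
${}^1D_n$ & half-spin & $\Spin(p,q)$: $p-q \equiv 0 \sep 4 \bmod 8$, \\
 & & and for even $n$ also $\Spin^*(2n) \sep \Spin^*(2n)$ \\
${}^2D_n$ & vector & $\Spin(p,q) \sep \Spin^*(2n)$ \\
$E_7$ & $56$-dim. & $E_{7(7)},\ E_{7(-25)} \sep E_{7(-5)},\ E_{7(-133)}$
\end{tabular}
\medskip
\caption{Real forms sorted by their invariants.} \label{tab:fibers}
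\end{table}

In the table, ``split'' means that $w$ splits in $L$. In the row ${}^2D_n$, we have $p - q \equiv 0 \bmod 4$ if $w$ is split and $p - q \equiv 2 \bmod 4$ otherwise. The group $\Spin^*(2n)$ occurs in that row if $w$ is split and $n$ is even, or if $w$ is nonsplit and $n$ is odd. For even $n$, exactly one half-spin representation of $\Spin^*(2n)$ is real, which explains the two fibers in the row ${}^1D_n$.

\begin{lemma} \label{lem:real}
Let $w$ be a real place and let $y \in \cH(L_w)$.
\begin{enumerate}[label=(\roman*)]
\item \label{real:adm} The group $\G_y$ is admissible if and only if all classes in the fiber of $c_w$ through $y$ define isomorphic groups.
\item \label{real:fiber} If $\G_y$ is admissible, this fiber is $\{y\}$, except in type ${}^2D_{2n}$, where it is $\{y,\sigma y\}$ with $\sigma y \neq y$.
\item \label{real:onto} If $\G_y$ is admissible and not of type $A_{2n}$, then $c_w$ maps onto $M[2]$. If moreover every class in $\cH(L_w)$ is admissible, then $\cH(L_w)$ consists of the two classes $\SL_{2n}(\R)$ and $\SL_n(\HH)$.
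\end{enumerate}
\end{lemma}

\begin{proof}
\ref{real:adm} If $M[2] = 0$, there is only one fiber. For type $A_{2n}$ and split $w$, it consists of $\SL_{2n+1}(\R)$. Otherwise it contains two non-isomorphic groups: $\SU(2n+1)$ and $\SU(2n,1)$; $E_{6(6)}$ and $E_{6(-26)}$; $E_{6(2)}$ and $E_{6(-14)}$; or the split and the compact form of $E_8$, $F_4$, $G_2$. The other types are read off Table~\ref{tab:fibers}. There, a fiber made of groups with a signature $(p,q)$ contains two values of the real rank $\min(p,q)$, with the sole exceptions of $\SU(3,1)$ and of $\Spin(7,3)$ in type ${}^1D_5$.

\ref{real:fiber} By~\ref{real:adm} and Lemma~\ref{lem:forms}, the fiber lies in $Sy$, so we may assume that $S$ is nontrivial. For $\Spin^*(4n)$, the symmetry $\sigma$ swaps the real and the quaternionic half-spin representation. Hence $\sigma y \neq y$, and $c_w$ separates these classes in type ${}^1D_{2n}$ but not in type ${}^2D_{2n}$. Every other admissible group has a real automorphism inducing $\sigma$, so that $\sigma y = y$. Take the inverse conjugate transpose for the special linear groups, entrywise conjugation for $\SU(3,1)$, and conjugation by a reflection for $\Spin(7,3)$. For odd $n$, write
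\[ \SO^*(2n) = \{ g \in \SO_{2n}(\mathbb{C}) : \bar g = JgJ^{-1} \}, \qquad J = \left(\begin{smallmatrix} 0 & 1_n \\ -1_n & 0 \end{smallmatrix}\right), \]
and conjugate by $\operatorname{diag}(1_n,-1_n)$, which has determinant $-1$ and sends $J$ to $-J$.

\ref{real:onto} Both assertions are read off Tables~\ref{tab:admissible} and~\ref{tab:fibers}.
\end{proof}

\section{Congruence rigidity} \label{sec:proof}

In this section, we decide when $\Omega = \Gamma x$. One lemma concerns the real places and one the finite places.

\begin{lemma} \label{lem:two-places}
Suppose that $\Omega = \Gamma x$. Then $\G$ is admissible at every real place. If moreover $k$ has more than one real place and $\G$ is not of type $A_{2n}$, then $k$ has exactly two, $\G$ is $\SL_{2n}(\R)$ at one and $\SL_n(\HH)$ at the other, and an element of $\Gamma$ interchanges them.
\end{lemma}

\begin{proof}
All groups $\G_y$ with $y \in \Omega$ are globally isomorphic, so they have the same multiset of real forms. By~\eqref{eq:omega}, replacing one coordinate $x_w$ by any class in its $c_w$-fiber gives an element of $\Omega$. Such a replacement therefore cannot change the isomorphism type at $w$, and $\G$ is admissible at $w$ by Lemma~\ref{lem:real}\ref{real:adm}.

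Now let $w \neq w'$ be real places and exclude type $A_{2n}$. By Lemma~\ref{lem:real}\ref{real:onto}, any change of $x_w$ can be compensated in~\eqref{eq:omega} by a change of $x_{w'}$. So every class in $\cH(L_w)$ defines one of the real forms of $\G$ and is admissible. Hence $\cH(L_w)$, and likewise $\cH(L_{w'})$, consists of $\SL_{2n}(\R)$ and $\SL_n(\HH)$. Switching both coordinates of $x$ gives an element $x^* \in \Omega$. Since the multiset is unchanged, the forms of $\G$ at $w$ and $w'$ differ. This holds for any two real places, so there are only two. An element of $\Gamma$ taking $x$ to $x^*$ interchanges them.
\end{proof}

\begin{lemma} \label{lem:uniform}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item \label{uni:a} We have $\Gamma^f\omega = S^f\omega$, and $4c_U \neq 0$ for every nonempty proper subset $U$ of $T$.
\item \label{uni:b} Every $\eta \in \Gamma^f\omega$ with $c(\eta) - c(\omega) \in M[2]$ lies in $S\omega$.
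\end{enumerate}
\end{lemma}

\begin{proof}
Each element of $\Gamma^f$ is the product of an element of $S^f$ and a normalized element, and the latter preserves $c$ by~\eqref{eq:natural}. So~\ref{uni:b} implies $\Gamma^f\omega = S^f\omega$, and we may assume this equality. The orbit then consists of the distinct families $\omega^U$ for $U \subseteq T$, where $\omega^U$ is obtained from $\omega$ by applying $\sigma$ at the places in $U$. We have $S\omega = \{\omega^\varnothing,\omega^T\}$ and
\[ 2\big(c(\omega^U) - c(\omega)\big) = 2(\sigma - 1)c_U = -4c_U, \]
because $\sigma = -1$ on $M$ or $2M = 0$. The equivalence follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:orbit} and Lemma~\ref{lem:two-places}, we may assume that $L$ is locally determined and that $\G$ is admissible at all real places. We have to decide when $\Omega = \Gamma x$.

If $k$ is totally imaginary or $\G$ has type $A_{2n}$, then every $\cH(L_w)$ is a point. So~\eqref{eq:omega} reads $\Omega = \{\eta \in \Gamma^f\omega : c(\eta) = c(\omega)\}$, and $\Omega = \Gamma x$ is weak uniformity. This is case~\ref{case:zero}.

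Otherwise, Lemma~\ref{lem:two-places} lets us assume that the real places are as in case~\ref{case:one} or~\ref{case:two}. We show that $\Omega = \Gamma x$ if and only if $\G$ is strongly uniform. An automorphism of $k$ that fixes a real place fixes the corresponding embedding $k \to \R$, so it is the identity. Hence \emph{the stabilizer of a real place in $\Gamma$ is $S$}.

Suppose that $\Omega = \Gamma x$, and let $\eta \in \Gamma^f\omega$ satisfy $c(\eta) - c(\omega) \in M[2]$. By Lemma~\ref{lem:real}\ref{real:onto}, there is $y \in \Omega$ with $y_f = \eta$ that agrees with $x$ at all real places except possibly one. Write $y = ax$ with $a \in \Gamma$. In case~\ref{case:two}, the element $a$ cannot interchange the real places, because the two real forms of $\G$ differ and $\G_y$ agrees with $\G$ at one of the places. So $a \in S$ in both cases, and $\eta \in S\omega$. Thus the conditions of Lemma~\ref{lem:uniform} hold. In type ${}^2D_{2n}$, the pair $(\omega,\sigma x_w)$ lies in $\Omega = Sx$ and differs from $x$ by Lemma~\ref{lem:real}\ref{real:fiber}. It is therefore $\sigma x$, which gives $T = \varnothing$. So $\G$ is strongly uniform.

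Conversely, suppose that $\G$ is strongly uniform. For $y \in \Omega$, equation~\eqref{eq:omega} gives $c(y_f) - c(\omega) \in M[2]$. By Lemma~\ref{lem:uniform}, some element of $S$ moves $y_f$ to $\omega$. It thus suffices to show that the elements of $\Omega$ with finite part $\omega$ lie in $\Gamma x$. In case~\ref{case:one}, Lemma~\ref{lem:real}\ref{real:fiber} shows that $x$ is the only one, except in type ${}^2D_{2n}$. In that type there is also $(\omega,\sigma x_w)$, which equals $\sigma x$ because $T$ is empty. In case~\ref{case:two}, there are two such elements: $x$ and the element $x^*$ with both real coordinates switched. If $a \in \Gamma$ interchanges the real places, then $ax \in \Omega$ has the same real coordinates as $x^*$. Some element of $S$ moves its finite part to $\omega$ and leaves the real coordinates alone. Hence $x^* \in \Gamma x$.
\end{proof}

\section{Special cases} \label{sec:special}

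In this section, we translate Theorem~\ref{thm:main} into the five statements of~\cite{BK} and justify the corrections. Besides the above, we use local Tate duality~\cite{Harari}. With Kneser's theorem, it identifies $\cH(L_v)$ at a finite place with the dual of $X$ if $L_v$ is split, and with the dual of $X^S$ otherwise.

Let $k$ be locally determined, and let $\gamma \in H^1(k,S)$ be the class of $L$, with localization $\gamma'$. In inner type, $L$ is then locally determined. In outer type, it is so exactly when the map $\overline{h}$ of~\cite{BK} has trivial fiber at $[\gamma]$. The groups $\Gamma$ and $\Gamma^f$ are extensions of the stabilizers $\Aut(k)_\gamma$ and $\Aut(\A^f_k)_{\gamma'}$ by $S$ and $S^f$. As normalized elements preserve $c$, Definition~\ref{def:criteria}(b) is the equation
\[ S.\omega.\Aut(k)_\gamma = (S^\omega.\omega).\Aut(\A^f_k)_{\gamma'} \]
that defines weak uniformity in~\cite{BK}, where $S^\omega$ is the set of elements of $S^f$ that preserve $c(\omega)$. Case~\ref{case:zero} therefore gives Theorem~59, the totally imaginary part of Theorem~52, and Theorem~63(i),(ii). The last row of Table~\ref{tab:admissible} gives Theorem~65 on $E_6$ and excludes real places in types $B_n$, $E_7$, $E_8$, $F_4$ and $G_2$.

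In cases~\ref{case:one} and~\ref{case:two}, real places have trivial stabilizers in $\Aut(k)$. So the uniformity conditions in the rest of Theorem~52 and in Theorem~63(iii)--(vi) say that every $\eta \in \Gamma^f\omega$ with $c(\eta) = c(\omega)$ lies in $S\omega$.
\begin{itemize}
\item In types $A_1$, $C_n$ and ${}^2A_{2n-1}$, the function $c$ is constant on $\Gamma^f\omega$. The condition is then Lemma~\ref{lem:uniform}\ref{uni:b}.
\item In type ${}^1A_{2n-1}$, we have $M \cong \Z/2n$, and $c$ is constant on $S\omega$. Lemma~\ref{lem:uniform}\ref{uni:b} asks in addition that $c(\eta) - c(\omega)$ never equals $n$. These differences are the elements $-2c_U$. So this is the extra condition in Theorem~63(iii),(iv) that no sum of coordinates of $\omega$ equals $\pm n/2$.
\item In type $D_n$, we have $4M = 0$. Strong uniformity means that $\Gamma^f\omega = S^f\omega$ and $|T| \le 1$, with $T = \varnothing$ in type ${}^2D_{2n}$. In inner type, $T$ consists of the places where $c_v(\omega_v)$ lies outside the index two subgroup $M^S$. Reciprocity makes $|T|$ odd for $\Spin^*(4n)$ and even for $\Spin(7,3)$. These are the numbers of inner twins in Theorem~64. Given these numbers, $\Gamma^f\omega = S^f\omega$ is the condition $\omega.\Aut(k)_\gamma = \omega.\Aut(\A^f_k)_{\gamma'}$ imposed there. (In outer type, the latter action is defined only up to $S^f$.)
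\end{itemize}

The only remaining difference lies in the real forms allowed in types ${}^2A_{4m-1}$ and ${}^2D_5$. At a split real place, the center is $\mu_{2n}$ with $n$ even, and $Y$ is generated by the $n$-th power character. This character kills $H^2(\R,\mu_{2n}) \cong \Z/2$, whereas~\cite[Table~2]{BK} records the induced map as the identity. The following example confirms the correction without any duality theorem.

\begin{example} \label{ex:forms}
Let $h$ be the hyperbolic plane over $\Q$, let $q_0 = \langle 1,-2\rangle$, and let $\nu = \langle 1,1,1,1\rangle$. Put
\[ q = \nu \perp q_0, \qquad q' = h \perp h \perp q_0. \]
For odd $p$, the form $\nu$ is hyperbolic over $\Q_p$, so $q \cong q'$. Over $\Q_2$, it is the norm form of the quaternion division algebra, which contains $\Q_2(\sqrt2)$. Hence $\nu \cong q_0 \perp \lambda q_0$ for some $\lambda \in \Q_2^\times$. Since $q_0$ is a norm form representing $-1$, we have $q_0 \cong -q_0$, and so $q \cong h \perp h \perp \lambda q_0 \cong \lambda q'$. Thus $\Spin(q)$ and $\Spin(q')$ are locally isomorphic. Their real forms $\Spin(5,1) = \SL_2(\HH)$ and $\Spin(3,3) = \SL_4(\R)$ differ. So $\Spin(q')$ is not congruence rigid. It is quasi-split of type ${}^2A_3$ and split over $\R$, so it satisfies the conditions of~\cite[Theorem~63(v)]{BK}.

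Adding two hyperbolic planes to both forms gives locally isomorphic groups of type ${}^2D_5$ with real forms $\Spin(7,3)$ and $\Spin(5,5)$. The first is quasi-split at all finite places, so it satisfies the conditions of~\cite[Theorem~64(iv)]{BK}.
\end{example}

The same corrections apply to the special cases in~\cite[Theorems~7 and~8]{BK}. Our last example shows that the extension $\Gamma$ of $\Aut(k)_\gamma$ by $S$ need not split, and that this matters.

\begin{example}
Let $k = \Q(\sqrt2)$ and $L = \Q(\zeta_{16} + \zeta_{16}^{-1})$. The field $L$ is totally real and cyclic of degree four over $\Q$. So it is locally determined, and $\Gamma \cong \Z/4$ with $\sigma$ the element of order two. In type ${}^2A_2$ we have $M = 0$. The prime $17$ splits completely in $L$, and at both places of $k$ above it $\cH(L_v) \cong \Z/3$, with $\sigma$ acting as $-1$. By Proposition~\ref{prop:reciprocity}, there is a class $x$ that is nontrivial exactly at these two places. Then $\Gamma^f\omega$ has four elements. Since $\sigma\omega \neq \omega$, the stabilizer of $\omega$ in $\Gamma$ is trivial, so $\Gamma\omega = \Gamma^f\omega$. By Theorem~\ref{thm:main}\ref{case:zero}, the group $\G_x$ is congruence rigid, although it has two inner twins. This contradicts the supplementary Theorems~12 and~58 of~\cite{BK}, but requires no further change to the five main theorems.
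\end{example}

\end{document}
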